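\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{The minimum number of even factors\\ of regular graphs and multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petersen proved that a $2r$-regular multigraph has a $2k$-factor for every
$k\le r$. We show that on $n$ vertices it has at least
$2\bigl(\frac12\binom rk\bigr)^n$ of them. This is the exact minimum when
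$r=2k$, and the base of the exponential is asymptotically optimal whenever
$k$ and $r-k$ tend to infinity. In the same limit, the optimal base for simple
graphs and for loopless multigraphs is asymptotic to $\binom rk/\sqrt2$.
Thus the Schrijver--Gurvits bound for bipartite graphs remains asymptotically
true without bipartiteness. We also find the exact minimum number of half
graphs of a connected Eulerian multigraph with any given degree sequence.
\end{abstract}

\section{Introduction}

A \textit{multigraph} is finite and may have loops and parallel edges. A loop
contributes 2 to the degree of its vertex, and parallel edges are
distinguishable. All subgraphs are spanning, so we treat them as sets of edges.
Given integers $f=(f_v)$ indexed by the vertices of $G$, an
\textit{$f$-factor} is a subgraph in which each vertex $v$ has degree $f_v$.
Let $N(G,f)$ be the number of $f$-factors, written $N(G,2k)$ when every $f_v$
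equals $2k$.

Petersen's theorem~\cite{Petersen} of 1891 says that $N(G,2k)>0$ if $G$ is a
$2r$-regular multigraph and $0\le k\le r$. We ask how small $N(G,2k)$ can be
when $G$ has $n$ vertices. For bipartite multigraphs the least exponential
growth rate is known from theorems of Schrijver~\cite{Sch98} and
Gurvits~\cite{Gur15}. For 2-factors of simple graphs it was recently found by
Lee~\cite{Lee}, asymptotically as $r\to\infty$. For general $k\le r/2$, the best
lower bound on the growth rate that we know of is too small by a factor of
order~$\sqrt k$.

In Theorem~\ref{thm:petersen} we prove that
$N(G,2k)\ge2\bigl(\frac12\binom rk\bigr)^n$ for all $r$, $k$ and $n$. When
$r=2k$, equality occurs for every $n$. This is a special case of
Corollary~\ref{cor:half}, which gives the exact minimum number of subgraphs
that halve every degree, for arbitrary even degrees. For large $k\le r/2$ the
answer depends on the proportion $\alpha$ of edges that are loops.
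Theorem~\ref{thm:large} shows that the growth rate is at least
$(1-o(1))\binom rk/\sqrt{2+2\alpha}$, uniformly in $r$, and
Theorem~\ref{thm:upper} shows that this is sharp. The least growth rate is
therefore determined asymptotically as $k\to\infty$ for simple graphs, for
loopless multigraphs and for all multigraphs; see Corollary~\ref{cor:summary}.
For bounded $k$ we determine it in each class within a factor of $1.56$, but in
general not exactly.

The proofs first impose the correct parities on the degrees, and then their
correct values. Section~\ref{s:even} deals with the parities and
Section~\ref{s:factors} with the values. These steps are combined for regular
multigraphs in Section~\ref{s:regular}, and refined for factors of large degree
in Section~\ref{s:large}.

We use the following notation. The multigraph $G$ has $n$ vertices, $m$ edges
and $c$ components. Its edge set is $E$ and its \textit{rank} is
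$\rho=\rho(G)=n-c$. The degree sequence of $F\subseteq E$ is
$\deg F=(\deg_F(v))_v$. We call $F$ a \textit{$T$-join} if $T$ is its set of
vertices of odd degree, and \textit{even} if that set is empty. Logarithms are
natural, $H$ denotes entropy, and $h(p)=-p\log p-(1-p)\log(1-p)$. The norm
$\norm{\cdot}$ is Euclidean, and constants implicit in $O(\cdot)$ are absolute.

\section{Even subgraphs}\label{s:even}

The even subgraphs of $G$ form a binary vector space $\calE(G)$ of dimension
$m-\rho$. For positive edge weights $w=(w_e)$, define
\[
 w^F=\prod_{e\in F}w_e,\qquad Z_G(w)=\sum_{F\in\calE(G)}w^F .
\]
If $G$ is bridgeless, a uniformly random even subgraph contains each edge with
probability $\frac12$ and has entropy $mh(\frac12)-\rho\log2$. The main result
of this section is that the parity constraints cost no more than this at any
smaller density.

\begin{thm}\label{thm:even}
Let $G$ be a bridgeless multigraph and let $0<p\le\frac12$.
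\begin{itemize}
\item[(a)] For all positive weights,
$Z_G(w)\ge2^{-\rho}\prod_{e\in E}\bigl(e^{h(p)}w_e^{\,p}\bigr)$.
\item[(b)] There are positive weights for which the random even subgraph $\F$
with $\Prob(\F=F)=w^F/Z_G(w)$ contains each edge with probability exactly $p$,
and $H(\F)\ge mh(p)-\rho\log2$.
\end{itemize}
\end{thm}

The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
 1+x\ge e^{h(p)}x^p\qquad(x>0).
\end{equation}
So the next lemma proves (a) when no weight exceeds 1. It rests on the standard
high-temperature expansion of the Ising model.

\begin{lemma}\label{lem:ising}
Suppose there is an even subgraph $A$ with $w_e\ge1$ for $e\in A$ and $w_e\le1$
for $e\notin A$. Then $Z_G(w)\ge2^{-\rho}\prod_{e\in E}(1+w_e)$.
\end{lemma}

\begin{proof}
Replacing $w_e$ by $1/w_e$ on $A$ divides both sides by $w^A$, since
$F\mapsto F\triangle A$ permutes $\calE(G)$. So assume that every $w_e\le1$.
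We have
\[
 Z_G(w)=2^{-n}\sum_{\sigma\in\{\pm1\}^n}\;
 \prod_{e=uv\in E}(1+w_e\sigma_u\sigma_v).
\]
Every term is nonnegative, and the $2^c$ terms for which $\sigma$ is constant on
components each equal $\prod_e(1+w_e)$.
\end{proof}

Other patterns of large weights can produce negative terms. We handle them by
first proving (a) with a worse constant. Let $L(p)$ be the least $L\ge0$ such
that
\[
 Z_G(w)\ge(2e^L)^{-\rho(G)}\prod_{e\in E}\bigl(e^{h(p)}w_e^{\,p}\bigr)
\]
for all bridgeless $G$ and all positive $w$. We must show that $L(p)=0$.

\begin{lemma}\label{lem:crude}
For $0<p\le\frac12$ we have $L(p)\le2\bigl(h(p)-p\log4\bigr)$.
\end{lemma}

\begin{proof}
Let $S=\{e:w_e>1\}$ and let $A$ be a maximal even subgraph contained in $S$.
Then $S\setminus A$ has no cycle, so it extends to a maximal forest $J$ of $G$.
Since $G$ is bridgeless, for each $e\in J$ we can choose an edge outside $J$
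whose fundamental cycle contains $e$. Adding these edges to $J$ gives a
bridgeless subgraph $B\supseteq S\setminus A$ with $|B|\le2\rho$.

Lower $w_e$ to $\min\{w_e,1\}$ for each $e\in B$. Lemma~\ref{lem:ising} applies
to the new weights, so
\begin{equation}\label{eq:crude1}
 Z_G(w)\ge2^{-\rho}\prod_{e\notin B}(1+w_e).
\end{equation}
Next let $K$ be a uniformly random even subgraph of $B$. It contains each edge
of $B$ with probability $\frac12$, so Jensen's inequality gives
\begin{equation}\label{eq:crude2}
 Z_G(w)=\sum_{F\in\calE(G)}\E w^{F\triangle K}
 \ge\sqrt{w^B}\sum_{F\in\calE(G)}w^{F\setminus B}
 \ge2^{-\rho}\prod_{e\notin B}(1+w_e)\prod_{e\in B}2\sqrt{w_e}.
\end{equation}
The last step is Lemma~\ref{lem:ising} with the weights on $B$ set to 1.
Multiply \eqref{eq:crude1} to the power $1-2p$ by \eqref{eq:crude2} to the power
$2p$, to obtain
\[
 Z_G(w)\ge2^{-\rho}\prod_{e\notin B}(1+w_e)\prod_{e\in B}4^pw_e^{\,p}.
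\]
The lemma follows from \eqref{eq:amgm} and $|B|\le2\rho$, since
$h(p)\ge p\log4$ by concavity.
\end{proof}

This bound tends to 0 at both ends of the interval. To reach the other values of
$p$ we square $Z_G(w)$. The two densities that appear are those of one step of
Ar{\i}kan's channel polarization~\cite{Arikan}.

\begin{lemma}\label{lem:double}
For $0<p\le\frac12$, put $p_1=p^2/(p^2+(1-p)^2)$ and $p_2=2p(1-p)$. Then
$2L(p)\le L(p_1)+L(p_2)$.
\end{lemma}

\begin{proof}
Both $p_1$ and $p_2$ lie in $(0,\frac12]$. Group the pairs $(F,F')$ of even
subgraphs by $K=F\triangle F'$, and note that
$w^Fw^{F'}=w^K(w^{F\setminus K})^2$. The map $F\mapsto F\setminus K$ is a linear
surjection from $\calE(G)$ onto $\calE(G/K)$, where $G/K$ is obtained by
contracting $K$. Its kernel $\calE(K)$ has dimension $|K|-\rho(K)$. Hence
\[
 Z_G(w)^2=\sum_{K\in\calE(G)}w^K\,2^{|K|-\rho(K)}\,Z_{G/K}(w^2).
\]
The multigraph $G/K$ is bridgeless and has rank $\rho-\rho(K)$. Put
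$z_e=e^{h(p_1)}w_e^{2p_1}$. Apply the definition of $L(p_1)$ to each $G/K$, and
then that of $L(p_2)$ to $G$ with weights $2w_e/z_e$. This gives
\begin{align*}
 Z_G(w)^2&\ge2^{-\rho}e^{-\rho L(p_1)}
 \sum_{K\in\calE(G)}\;\prod_{e\in K}2w_e\prod_{e\notin K}z_e\\
 &\ge4^{-\rho}e^{-\rho(L(p_1)+L(p_2))}
 \prod_{e\in E}\bigl(e^{h(p_2)}(2w_e)^{p_2}z_e^{1-p_2}\bigr).
\end{align*}
Now $p_2+2p_1(1-p_2)=2p$. Also $h(p_2)+p_2\log2+(1-p_2)h(p_1)=2h(p)$, by the
chain rule for the entropy of two independent bits of mean $p$. So the factor
belonging to $e$ equals $(e^{h(p)}w_e^{\,p})^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:crude}, $L^*=\sup_pL(p)$ is finite. Suppose that $L^*>0$. The
same lemma gives $0<\delta<\frac14$ such that $L(p)<L^*/2$ whenever $p\le\delta$
or $p\ge\frac12-\delta$. Choose $j$ with $(1-2\delta)^{2^j}\le2\delta$, and then
$p$ with $L^*-L(p)<2^{-j-1}L^*$. Necessarily $p>\delta$.
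Lemma~\ref{lem:double} implies
\[
 L^*-L(p_2)\le2\bigl(L^*-L(p)\bigr),\qquad\text{and}\qquad 1-2p_2=(1-2p)^2 .
\]
After $j$ iterations of $p\mapsto p_2$ we reach a point $p'\ge\frac12-\delta$
with $L(p')>L^*/2$. This contradiction proves (a).

For (b), place mass $1-2p$ on the empty subgraph and spread mass $2p$ uniformly
over $\calE(G)$. This shows that $(p,\ldots,p)$ lies in the relative interior of
the convex hull of the indicator vectors of even subgraphs. Therefore
$\log Z_G(w)-p\sum_e\log w_e$ attains its minimum over positive $w$. At the
minimum its partial derivatives vanish, so every edge has probability $p$. The
minimum value is then $H(\F)$, which is bounded below by (a).
\end{proof}

\section{Factors with given degrees}\label{s:factors}

For integers $0\le k\le D$ and real $\lambda>0$, define
\[
 b(D,k)=\binom Dk e^{-Dh(k/D)},\qquad
 \Theta(\lambda)=\sum_{j\in\mathbb Z}e^{-2\lambda j^2}
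 \le1+\sqrt{\frac{\pi}{2\lambda}},
\]
with $b(0,0)=1$ and $\Theta(0)=\infty$. Thus $b(D,k)$ is the probability that a
binomial variable with $D$ trials and mean $k$ equals~$k$.

Gurvits~\cite{Gur08,Gur15} bounded the coefficients of a real stable polynomial
from below by extracting them one variable at a time; see~\cite{CS} for a
survey. This applies to factors of bipartite graphs. For other graphs the
generating function $\prod_{uv\in E}(1+x_ux_v)$ of degree sequences still has no
zeros with all variables in the open right half-plane. That property is the
basis of Wagner's theorems~\cite{Wagner} on degree-constrained subgraphs. It
does not by itself bound coefficients from below, as the middle coefficient of
$1+x^2$ shows. We show that it suffices once all the parities have been fixed.

\begin{thm}\label{thm:count}
Let $G$ have degrees $d_v$, let $0\le f_v\le d_v$ be integers, and put
\[
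 T=\{v:f_v\text{ is odd}\},\qquad k_v=\lfloor f_v/2\rfloor,\qquad
 D_v=k_v+\lfloor(d_v-f_v)/2\rfloor .
\]
Let $\F$ be any random $T$-join with $\E\deg\F=f$. Then for every $\lambda\ge0$,
\[
 N(G,f)\ge\exp\Bigl(H(\F)-\frac\lambda2\E\norm{\deg\F-f}^2\Bigr)
 \prod_v\max\Bigl\{b(D_v,k_v),\frac1{\Theta(\lambda)}\Bigr\}.
\]
\end{thm}

Call a function $u$ on the nonnegative integers \textit{admissible} if, for some
integer $g\ge0$, it is either the indicator of $\{g\}$ or has the form
\[
 u(j)=\begin{cases}t^{\,j-g}e^{-\lambda(j-g)^2/2}&\text{if }j\equiv g\pmod2,\\
 0&\text{otherwise,}\end{cases}
\]
where $t>0$ and $\lambda\ge0$. The following lemma is of the kind proved
in~\cite{Wagner}. We give a direct proof by the method of Lieb and
Sokal~\cite{LS}. It uses Laguerre's theorem that if a real polynomial
$\sum_ja_jx^j$ has only real zeros, then so does
$\sum_ja_je^{-\lambda j^2/2}x^j$ for $\lambda\ge0$; see~\cite{CC}.

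\begin{lemma}\label{lem:real}
Fix positive edge weights $w$, a vertex $z$, an admissible function $u_v$ for
each $v\ne z$, and $\varepsilon\in\{0,1\}$. Let
\[
 q_j=\sum_{F\subseteq E:\ \deg_F(z)=2j+\varepsilon}
 w^F\prod_{v\ne z}u_v(\deg_F(v)).
\]
Then $q(y)=\sum_jq_jy^j$ is identically zero or has only real zeros.
\end{lemma}

\begin{proof}
Call a polynomial \textit{stable} if it is identically zero, or is nonzero
whenever all its variables have positive real part. By Hurwitz's theorem,
stability is preserved by coefficientwise limits of bounded degree, and by
setting a variable to 0. If $P$ is stable and nonzero, then factorising it in
the variable $x_v$ shows that $\operatorname{Re}(\partial_vP/P)\ge0$ when all
variables have positive real part. So $(\partial_v+a)P$ is stable for
$\operatorname{Re}a>0$, and hence also for $\operatorname{Re}a=0$.

For admissible $u$, the series $\phi(x)=\sum_ju(j)x^j/j!$ is a coefficientwise
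limit of polynomials with all zeros on the imaginary axis. This is clear if $u$
is an indicator. Otherwise $u(j)$ is a constant multiple of
$s^je^{-\lambda j^2/2}$ on one parity class, for some $s>0$. The polynomials
$\frac12\bigl((1+sx/M)^M\pm(1-sx/M)^M\bigr)$ have only imaginary zeros, and tend
to $\cosh sx$ or $\sinh sx$ as $M\to\infty$. By Laguerre's theorem, applied
after the substitution $x\mapsto ix$, multiplying their coefficients by
$e^{-\lambda j^2/2}$ keeps the zeros imaginary.

It follows that $P\mapsto\phi(\partial_v)P|_{x_v=0}$ preserves stability. This
operation replaces $x_v^j$ by $u(j)$. Apply it at every $v\ne z$ to the stable
polynomial
\[
 \prod_{e=vv'\in E}(1+w_ex_vx_{v'})
 =\sum_{F\subseteq E}w^F\prod_vx_v^{\deg_F(v)} .
\]
The result is a stable polynomial in $x=x_z$. Degree sums are even, so all its
exponents have the same parity. Unless $q=0$, it therefore equals
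$x^\varepsilon q(x^2)$. Every non-real number has a square root with positive
real part, so $q$ has no non-real zeros.
\end{proof}

The case $\lambda=0$ of the next lemma is due to Gurvits~\cite{Gur15}.

\begin{lemma}\label{lem:one}
Let $q(y)=\sum_{j=0}^Dq_jy^j$ have nonnegative coefficients, and suppose that it
is zero or has only real zeros. For $0\le k\le D$ and $\lambda\ge0$,
\[
 q_k\ge\max\Bigl\{b(D,k),\frac1{\Theta(\lambda)}\Bigr\}\,
 \inf_{y>0}\sum_jq_j\,y^{j-k}e^{-2\lambda(j-k)^2}.
\]
\end{lemma}

\begin{proof}
By Newton's inequalities, the sequence $q_j/\binom Dj$ is log-concave, and it
has no internal zeros. If $q_k=0$ or $k\in\{0,D\}$, then letting $y$ tend to 0
or $\infty$ shows that the infimum is $q_k$. Otherwise, log-concavity gives
$y_0>0$ such that $q_jy_0^j/\binom Dj$ is largest at $j=k$. Take
$y=y_0k/(D-k)$, and let $B$ be binomial with $D$ trials and mean $k$. Then
\[
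 q_j\,y^{j-k}\le q_k\,\Prob(B=j)/\Prob(B=k)
\]
for all $j$. Summing over $j$ bounds the infimum by $q_k/b(D,k)$. Since $k$ is
the mode of $B$, the right side is at most $q_k$, which bounds the infimum by
$q_k\Theta(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Label the vertices $1,\ldots,n$, and for a $T$-join $F$ write
$x_v(F)=(\deg_F(v)-f_v)/2$. For $0\le i\le n$ and $y\in(0,\infty)^n$, define
\[
 Q_i(y)=\sum_F\;\prod_{v>i}y_v^{x_v(F)}e^{-2\lambda x_v(F)^2},
\]
where the sum is over $T$-joins with $x_1(F)=\cdots=x_i(F)=0$. Then
$Q_n=N(G,f)$. With $y_{i+1},\ldots,y_n$ fixed, we can write
\[
 Q_{i-1}(y)=\sum_{j=0}^{D_i}q_j\,y_i^{j-k_i}e^{-2\lambda(j-k_i)^2},
 \qquad q_{k_i}=Q_i(y),
\]
where the $q_j$ have the form in Lemma~\ref{lem:real} with $z=i$.
Lemma~\ref{lem:one} now gives
\[
 \inf_yQ_i(y)\ge\max\{b(D_i,k_i),1/\Theta(\lambda)\}\,\inf_yQ_{i-1}(y).
\]
Finally, Jensen's inequality shows that for every $y$,
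\[
 \log Q_0(y)\ge H(\F)+\sum_v\E\bigl(x_v(\F)\log y_v-2\lambda x_v(\F)^2\bigr).
\]
Since $\E x_v(\F)=0$, the right side is
$H(\F)-\frac\lambda2\E\norm{\deg\F-f}^2$.
\end{proof}

\subsection{Half graphs}

If all the degrees $d_v$ are even, a \textit{half graph} of $G$ is a factor with
degrees $d_v/2$. A connected $G$ has one exactly when $m$ is even. Borb\'enyi
and Csikv\'ari~\cite{BC} proved that there are at most as many half graphs as
Eulerian orientations, with equality exactly for bipartite graphs. So in the
bipartite case Schrijver's lower bound for Eulerian orientations~\cite{Sch83}
applies. In the general case we can find the minimum exactly.

\begin{cor}\label{cor:half}
A connected multigraph with positive even degrees $d_1,\ldots,d_n$ and an even
number of edges has at least
\[
 2\prod_{v=1}^n\binom{d_v/2-1}{\lfloor d_v/4\rfloor}
\]
half graphs. Equality is attained for every such degree sequence.
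\end{cor}

\begin{proof}
Take $f_v=d_v/2$ in Theorem~\ref{thm:count}. Since $\sum_vf_v=m$ is even, so is
$|T|$, and the $T$-joins form a coset of $\calE(G)$. Let $\F$ be uniform on this
coset. Then $H(\F)=(m-n+1)\log2$, and each edge has probability $\frac12$
because $G$ is bridgeless. We have $D_v=2k_v$, where $D_v=d_v/2$ if $4\mid d_v$
and $D_v=d_v/2-1$ otherwise. In both cases
\[
 b(D_v,k_v)=2^{1-d_v/2}\binom{d_v/2-1}{\lfloor d_v/4\rfloor}.
\]
The bound follows on taking $\lambda=0$.

For equality, take a cycle of length $n$ and add $d_v/2-1$ loops at each
vertex~$v$. A half graph meets the cycle in one of the cycle's two $T$-joins.
For either choice, the loops at $v$ can be selected in
$\binom{d_v/2-1}{\lfloor d_v/4\rfloor}$ ways.
\end{proof}

\section{Regular multigraphs}\label{s:regular}

The usual proof of Petersen's theorem takes an Eulerian orientation of a
$2r$-regular multigraph $G$ and splits each vertex in two, giving an $r$-regular
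bipartite multigraph. Distinct $k$-factors of the latter give distinct
$2k$-factors of $G$. A $d$-regular bipartite multigraph with $n$ vertices in
total has at least
\begin{equation}\label{eq:bip}
 \biggl(\binom dj e^{-dh(j/d)/2}\biggr)^{\!n}
\end{equation}
$j$-factors, by Schrijver~\cite{Sch98} for $j=1$ and by Gurvits~\cite{Gur15} in
general; see also~\cite{CS}. Therefore
\begin{equation}\label{eq:old}
 N(G,2k)\ge\biggl(b(r,k)\binom rk\biggr)^{\!n}.
\end{equation}
For $1\le k\le r/2$, the factor $b(r,k)$ has order $k^{-1/2}$, and it is less
than $\frac12$ unless $r=2$. We know of no better earlier bound for
multigraphs. For simple graphs, Lee~\cite[Theorem~1.1]{Lee} proved that
$N(G,2)=\bigl((1+o(1))\,2r/e\bigr)^n$ as $r\to\infty$, leaving multigraphs
aside.

We can replace $b(r,k)$ by $\frac12$ in \eqref{eq:old}, and regularity is not
needed.

\begin{thm}\label{thm:petersen}
Let $G$ be a multigraph with degrees $2r_v$. Suppose that $0<p<1$ and that each
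$k_v=pr_v$ is an integer. Then the number of factors with degrees $2k_v$ is at
least
\[
 2^{c-n}\prod_v\binom{r_v}{k_v}.
\]
In particular, if $G$ is $2r$-regular and $0\le k\le r$, then
$N(G,2k)\ge2\bigl(\frac12\binom rk\bigr)^n$.
\end{thm}

\begin{proof}
By taking complements in $G$, we may assume $p\le\frac12$. A multigraph with
even degrees is bridgeless. Apply Theorem~\ref{thm:count}, with $\lambda=0$, to
the random even subgraph of Theorem~\ref{thm:even}(b). The number of factors is
at least $2^{-\rho}e^{mh(p)}\prod_vb(r_v,k_v)$, which is the stated bound
because $\sum_vr_v=m$. In the last assertion, the cases $k=0$ and $k=r$ are
trivial.
\end{proof}

Removing one factor at a time gives the following.

\begin{cor}
Let $k_1,\ldots,k_t$ be positive integers with sum $r$. The number of ordered
partitions of a $2r$-regular multigraph into factors of degrees
$2k_1,\ldots,2k_t$ is at least
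$\bigl(2^{1-t}\,r!/(k_1!\cdots k_t!)\bigr)^n$. In particular, there are at least
$(r!/2^{r-1})^n$ ordered $2$-factorisations.
\end{cor}

For 2-factors of simple graphs of large degree, Lee's constant $2/e$ is better
than our $\frac12$. However, his theorem does not extend to multigraphs. For
$3\mid r$, join consecutive vertices of a path by $2r/3$ parallel edges, and add
loops to make it $2r$-regular. Each parallel class is a cut, so a 2-factor
consists of loops and 2-cycles. The growth rate of their number is the positive
root of $x^2=\frac r3x+\binom{2r/3}2$, which is less than $2r/3<2r/e$.

\section{Factors of large degree}\label{s:large}

The extremal multigraphs in Corollary~\ref{cor:half} consist mostly of loops.
When there are fewer loops, and in particular for simple graphs, the constant
$\frac12$ can be improved.

\begin{thm}\label{thm:large}
Let $G$ be a $2r$-regular multigraph with $n$ vertices and $\alpha rn$ loops,
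and let $1\le k\le r/2$. Then
\[
 N(G,2k)^{1/n}\ge\frac{1-O(k^{-1/10})}{\sqrt{2+2\alpha}}\binom rk .
\]
\end{thm}

For $\alpha=0$, Stirling's formula shows that the right side is asymptotic, as
$k\to\infty$, to the base in the bipartite bound \eqref{eq:bip} with $d=2r$ and
$j=2k$.

Put $p=k/r$. Take $\F$ and $w$ from Theorem~\ref{thm:even}(b), and let
$q_e=w_e/(1+w_e)$. Write $\F_e$ for the indicator of $e\in\F$, and $\one$ for the
all-ones vector. We will modify $\F$ so that its degrees become more
concentrated, and then use Theorem~\ref{thm:count} with $\lambda>0$. The first
step is to find a set of edges that can be resampled without disturbing the
probabilities of the others. It uses the coupling of even subgraphs with the
random-cluster model, for which see Grimmett and Janson~\cite{GJ}.

\begin{lemma}\label{lem:free}
There is a random edge set $R$, jointly distributed with $\F$, and an edge set
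$U$ determined by $R$, with the following properties.
\begin{itemize}
\item[(a)] Given $R$, the variables $\F_e$ for $e\in U$ are independent with
means $q_e$.
\item[(b)] For $e\notin U$ we have $\E(\F_e\mid R,\F\cap U)=\E(\F_e\mid R)$.
Moreover, we always have $\sum_v\Var(\deg_{\F}(v)\mid R,\F\cap U)\le2n$.
\item[(c)] The vector $Y=\E(\deg\F\mid R)-2k\one$ satisfies
$\E\norm Y^2=O(k^{2/3}n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\{e:w_e>1\}$, let $T$ be the set of vertices of odd degree in $S$, and
put $w'_e=\min\{w_e,1/w_e\}$ and $q'_e=w'_e/(1+w'_e)$. Then
$\F'=\F\triangle S$ is a random $T$-join, with probabilities proportional to
$(w')^{\F'}$. Form $\Omega\supseteq\F'$ by adding each missing edge $e$
independently with probability $w'_e$. Each pair consisting of a set $\Omega$
and a $T$-join $\F'\subseteq\Omega$ has probability proportional to
\begin{equation}\label{eq:joint}
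 \prod_{e\in\Omega}w'_e\prod_{e\notin\Omega}(1-w'_e).
\end{equation}
The number of $T$-joins contained in $\Omega$ is nondecreasing in $\Omega$, so
\begin{equation}\label{eq:open}
 \Prob\bigl(e\in\Omega\bigm|\Omega\setminus\{e\}\bigr)\ge w'_e .
\end{equation}

By the \textit{classes} of a subgraph we mean the components that remain when
its bridges are deleted. Start with $R=U=\emptyset$, and examine the edges of
$G$ in a fixed order. If both ends of $e$ lie in one class of the current $R$,
put $e$ in $U$. Otherwise, put $e$ in $R$ if $e\in\Omega$. Each addition to $R$
reduces its number of components or of classes, so $|R|\le2n$. The final $R$ has
no loops, and it determines $U$, since the process can be replayed from it.
Conditioning on $R$ means exactly that $\Omega\setminus U=R$.

Given $R$, let $U'\subseteq U$. The subsets of $R$ that complete $U'$ to a
$T$-join form a coset of $\calE(R)$. Such subsets exist for every $U'$, since
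they exist for one and the ends of each edge of $U$ are connected in $R$.
Summing \eqref{eq:joint} over $\Omega$ now shows that
$\Prob(\F'\cap U=U'\mid R)$ is proportional to $(w')^{U'}$. This proves (a).

Given $R$ and $U'=\F'\cap U$, the set $\F'\setminus U$ is uniform on the coset.
So edges of $R$ that are not bridges of $R$ have probability $\frac12$. The
state of a bridge of $R$ is forced by the parity of the degree sum on one side
of it. No edge of $U$ leaves that side, so the state does not depend on $U'$.
This proves the first part of (b). Two edges of $R$ are correlated only if they
are non-bridges lying on exactly the same cycles of $R$. A cycle has at most two
edges at $v$, so each edge at $v$ is correlated with at most one other edge at
$v$. The conditional variance of $\deg_{\F}(v)$ is therefore at most
$\frac12\deg_R(v)$, and these bounds sum to $|R|\le2n$.

For (c), let $\mu_e=\E(\F'_e\mid R)$. This equals $q'_e$ if $e\in U$, and 0 if
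$e\notin U\cup R$. The event $e\notin U$ is determined by $\Omega\setminus\{e\}$,
so \eqref{eq:open} gives $\Prob(e\in R)\ge q'_e\,\Prob(e\notin U)$. Hence
\begin{align*}
 \E\bigl|\E(\F_e\mid R)-p\bigr|=\E|\mu_e-\E\mu_e|
 &\le2\E|\mu_e-q'_e|\\
 &\le2\Prob(e\in R)+2q'_e\,\Prob(e\notin U)\le4\Prob(e\in R).
\end{align*}
Summing over the edges gives $\sum_v\E|Y_v|\le8\E|R|\le16n$. By
Lemma~\ref{lem:real}, the probability generating function of
$\frac12\deg_{\F}(v)$ has only real zeros. So this variable is distributed as a
sum of independent Bernoulli variables with total mean $k$, and its fourth
central moment is at most $3k^2+k$. By Jensen's inequality, $\E Y_v^4\le64k^2$.
H\"older's inequality now gives
\[
 \E\norm Y^2\le\Bigl(\sum_v\E|Y_v|\Bigr)^{2/3}\Bigl(\sum_v\E Y_v^4\Bigr)^{1/3}
 =O(k^{2/3}n).\qedhere
\]
\end{proof}

We will resample the edges of $U$ one at a time, each with a small bias that
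pushes the degrees towards their means. The bias is a discrete version of
F\"ollmer's drift for a Gaussian target; see Lehec~\cite{Lehec}.

\begin{lemma}\label{lem:steer}
Let $0<\lambda\le1$. For $1\le j\le t$, let $0<q_j<1$ and let $a_j\in\Reals^n$
be a sum of two standard basis vectors, possibly equal. Put
$\kappa_j=q_j(1-q_j)$ and $\tau=\sum_j\kappa_j\norm{a_j}^2$. Then there is a
random $\xi\in\{0,1\}^t$ with $\E\xi_j=q_j$ for all $j$, such that
$\sum_j(\xi_j-q_j)a_j=X_1+X_2$, where
\begin{gather}
 \sum_jh(q_j)-H(\xi)+\frac\lambda2\E\norm{X_1}^2
 \le\frac{(1+\lambda)n}2\log\Bigl(1+\frac{\lambda\tau}n\Bigr)
 +O(\lambda^{3/2}\tau),\label{eq:steer1}\\
 \E\norm{X_2}^2=O\Bigl(\lambda^2\,\Bigl\lVert\sum_j\kappa_ja_j\Bigr\rVert^2\Bigr).
 \label{eq:steer2}
\end{gather}
\end{lemma}

\begin{proof}
Define $A_j=\lambda^{-1}I+\sum_{i>j}\kappa_ia_ia_i\tp$ and
$\gamma_j=\kappa_ja_j\tp A_j^{-1}a_j$. Since $A_j^{-1}$ has norm at most
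$\lambda$, we have $0\le\gamma_j\le\lambda$. The formulas for a rank-one update
give
\begin{equation}\label{eq:update}
 \det A_{j-1}=(1+\gamma_j)\det A_j,\qquad
 A_j^{-1}-A_{j-1}^{-1}=\frac{\kappa_jA_j^{-1}a_ja_j\tp A_j^{-1}}{1+\gamma_j}.
\end{equation}
Now $\gamma_j\le(1+\lambda)\log(1+\gamma_j)$, and $\lambda A_0$ has trace
$n+\lambda\tau$. By the AM--GM inequality,
\begin{equation}\label{eq:det}
 \sum_j\gamma_j\le(1+\lambda)\log\det(\lambda A_0)
 \le(1+\lambda)\,n\log(1+\lambda\tau/n).
\end{equation}

Put $M_0=0\in\Reals^n$. At step $j$, let $s_j=a_j\tp M_{j-1}$, let $\hat s_j$ be
the point of $[-\frac14,\frac14]$ nearest to $s_j$, and put
$u_j=\hat s_j-\E\hat s_j$. Note that $|u_j|\le\frac12$. Given the past, choose
$\xi_j=1$ with probability $q_j-\kappa_ju_j$, and set
\[
 \eta_j=\xi_j-q_j+\kappa_ju_j,\qquad M_j=M_{j-1}+\eta_jA_j^{-1}a_j .
\]
Then $\E\xi_j=q_j$, and $(M_j)$ is a martingale, so $\E s_j=0$. The conditional
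variance of $\eta_j$ is at most $\frac32\kappa_j$, and
$\E\eta_j^2\le\Var\xi_j=\kappa_j$.

For fixed $j$, the martingale $(a_j\tp M_i)_i$ has increments bounded by
$4\lambda$. By \eqref{eq:update}, its conditional variances have sum at most
\[
 \tfrac32\sum_i\kappa_i(a_j\tp A_i^{-1}a_i)^2
 \le\tfrac32(1+\lambda)\,a_j\tp A_t^{-1}a_j\le12\lambda .
\]
A martingale starting at 0, with increments bounded by $C$ and conditional
variances summing to at most $V$, has fourth moment $O(V^2+C^4)$ by
Burkholder's inequality~\cite{Burkholder}. Hence $\E s_j^4=O(\lambda^2)$. It
follows that
\begin{equation}\label{eq:moments}
 \E u_j^2\le\E s_j^2,\qquad \E|u_j|^3=O(\lambda^{3/2}),\qquad
 \E(s_j-u_j)^2=O(\lambda^2),
\end{equation}
where the last estimate holds because
$\E(s_j-u_j)^2=\Var(s_j-\hat s_j)\le16\E s_j^4$.

Define
\[
 X_1=\sum_j(\eta_j-\kappa_js_j)a_j,\qquad X_2=\sum_j\kappa_j(s_j-u_j)a_j .
\]
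These have the required sum. Minkowski's inequality in each coordinate, with
\eqref{eq:moments}, gives \eqref{eq:steer2}. Next,
$A_jM_j=A_{j-1}M_{j-1}+(\eta_j-\kappa_js_j)a_j$, so $X_1=A_tM_t=M_t/\lambda$.
Also
\[
 \E M_j\tp A_jM_j\le\E M_{j-1}\tp A_{j-1}M_{j-1}-\kappa_j\E s_j^2+\gamma_j ,
\]
and summing over $j$ gives
\begin{equation}\label{eq:energy}
 \lambda\E\norm{X_1}^2+\sum_j\kappa_j\E s_j^2\le\sum_j\gamma_j .
\end{equation}

Finally, $H(\xi)=\sum_j\E h(q_j-\kappa_ju_j)$ by the chain rule. We have
$h''(x)=-1/(x(1-x))$, and $x(1-x)\ge\kappa_j(1-|u_j|)$ for $x$ between $q_j$ and
$q_j-\kappa_ju_j$. Since $\E u_j=0$, Taylor's theorem gives
\[
 h(q_j)-\E h(q_j-\kappa_ju_j)
 \le\kappa_j\E\bigl(\tfrac12u_j^2+|u_j|^3\bigr)
 \le\tfrac12\kappa_j\E s_j^2+O(\lambda^{3/2}\kappa_j).
\]
Together with \eqref{eq:det} and \eqref{eq:energy}, this proves
\eqref{eq:steer1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
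Put $\lambda=k^{-9/10}$ and $\sigma^2=2r(1+\alpha)p(1-p)$, so that
$k\le\sigma^2\le4k$. For each edge $e$, let $a_e=\deg\{e\}$. Construct a random
even subgraph $\F^*$ in three stages.
\begin{itemize}\itemsep=0pt
\item Sample $R$ as in Lemma~\ref{lem:free}.
\item Choose $\F^*\cap U$ to have the indicator vector $\xi$ given by
Lemma~\ref{lem:steer} for $(q_e,a_e)_{e\in U}$.
\item Choose the remaining edges from the conditional distribution of $\F$,
given $R$ and given that $\F\cap U$ is the set just chosen.
\end{itemize}
By Lemma~\ref{lem:free}(a) and (b), the last stage is well defined, and $\F^*$
contains each edge with probability $p$.

The relative entropy of $(R,\F^*)$ with respect to $(R,\F)$ comes from the
second stage alone, and equals
\[
 \varDelta=\E\sum_{e\in U}h(q_e)-H(\xi\mid R)\ge0 .
\]
So the relative entropy of $\F^*$ with respect to $\F$ is at most $\varDelta$.
That relative entropy equals $H(\F)-H(\F^*)$, because $\log\Prob(\F=F)$ is an
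affine function of the indicator vector of $F$, and $\F$ and $\F^*$ have the
same edge probabilities. Therefore
\begin{equation}\label{eq:entropy}
 H(\F^*)\ge rn\,h(p)-n\log2-\varDelta .
\end{equation}

By Lemma~\ref{lem:free}(b) we can write
\[
 \deg\F^*-2k\one=X_1+X_2+Y+W,
\]
where $W=\deg\F^*-\E(\deg\F^*\mid R,\xi)$ has $\E\norm W^2\le2n$.
Coordinatewise, $0\le\sum_{e\in U}\kappa_ea_e\le2k\one+Y$. So
\eqref{eq:steer2} and Lemma~\ref{lem:free}(c) give
\begin{equation}\label{eq:rest}
 \lambda\E\norm{X_2+Y+W}^2=O\bigl(\lambda(\lambda^2k^2+k^{2/3})n\bigr)
 =O(k^{-7/30}n).
\end{equation}
For $e\in U$ we have $\kappa_e=\Var(\F_e\mid R)$, and
$\E\Var(\F_e\mid R)\le p(1-p)$ for every edge. Since $\norm{a_e}^2$ is 4 for a
loop and 2 otherwise, $\E\tau\le\sigma^2n$. Average \eqref{eq:steer1} over $R$,
using the concavity of the logarithm and $\lambda\sigma^2\ge k^{1/10}$. This
gives
\[
 \varDelta+\frac\lambda2\E\norm{X_1}^2
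 \le\frac n2\log(\lambda\sigma^2)+O(k^{-1/10}n).
\]
In particular $\lambda\E\norm{X_1}^2=O(n\log2k)$. By \eqref{eq:rest} and the
Cauchy--Schwarz inequality, replacing $X_1$ by $\deg\F^*-2k\one$ changes the
left side by $O(k^{-7/60}n\sqrt{\log2k}\,)=O(k^{-1/10}n)$.

Now apply Theorem~\ref{thm:count} to $\F^*$. Using \eqref{eq:entropy},
\begin{align*}
 \frac1n\log N(G,2k)
 &\ge rh(p)-\log2-\frac12\log(\lambda\sigma^2)
 -\frac12\log\frac\pi{2\lambda}-O(k^{-1/10})\\
 &=rh(p)-\frac12\log(2\pi\sigma^2)-O(k^{-1/10}).
\end{align*}
The theorem follows, since Stirling's formula gives
\begin{equation}\label{eq:stirling}
 \frac{e^{rh(p)}}{\sqrt{2\pi\sigma^2}}
 =\frac{1+O(1/k)}{\sqrt{2+2\alpha}}\binom rk .
\end{equation}
\end{proof}

\subsection{Regular multigraphs with few factors}

Matching upper bounds come from a first moment calculation.

\begin{thm}\label{thm:upper}
Let $1\le k\le r/2$ and $0\le a<r$. For all large $n$ there is a $2r$-regular
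multigraph $G_n$, obtained from a simple graph on $n$ vertices by adding $a$
loops at each vertex, such that $\varGamma=\limsup_nN(G_n,2k)^{1/n}$ satisfies
the following.
\begin{itemize}
\item[(a)] If $a=0$, then $\varGamma\le\binom{2r}{2k}e^{-rh(k/r)}<0.78\binom rk$.
\item[(b)] As $k\to\infty$, we have
$\varGamma\le(1+o(1))\binom rk/\sqrt{2+2a/r}$, uniformly over $r$ and $a$ with
$r-a\ge r/\sqrt k$.
\end{itemize}
\end{thm}

\begin{proof}
Put $s=r-a$ and $p=k/r$. Give each vertex $a$ loops and $2s$ half-edges, and
pair the half-edges uniformly at random. Consider the $2k$-factors that use
$snx$ of the pairs and $any$ of the added loops, so that $sx+ay=k$. (Take $y=p$
if $a=0$.) Let $P(x,y)=\Prob(B_1+2B_2=2k)$, where $B_1$ and $B_2$ are
independent binomial variables with parameters $(2s,x)$ and $(a,y)$.

Suppose we select half-edges with probability $x$ and added loops with
probability $y$, all independently. Each selection of the stated sizes has
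probability $e^{-2snh(x)-anh(y)}$. So the number of them that give every vertex
degree $2k$ is at most $\bigl(e^{2sh(x)+ah(y)}P(x,y)\bigr)^n$. The selected
half-edges are paired among themselves with probability
\[
 \binom{sn}{snx}\Big/\binom{2sn}{2snx}\le(2sn+1)e^{-snh(x)}.
\]
There are at most $sn+1$ values of $x$. For fixed $s$, the pairing gives a simple
graph with probability bounded away from 0 as $n\to\infty$~\cite{Bollobas}. So
we can choose $G_n$ with
\begin{equation}\label{eq:first}
 \varGamma\le\max\bigl\{e^{sh(x)+ah(y)}P(x,y):
 x,y\in[0,1],\ sx+ay=k\bigr\}.
\end{equation}

If $a=0$ then $x=p$, which gives the first inequality in (a). Write
$j!=\sqrt{2\pi j}\,(j/e)^je^{g_j}$ and $\delta_j=g_j-g_{2j}$. Robbins'
bounds~\cite{Robbins} $\frac1{12j+1}<g_j<\frac1{12j}$ imply
$0<\delta_j<0.044$. The ratio of $\binom{2r}{2k}e^{-rh(p)}$ to $\binom rk$ is
$2^{-1/2}e^{\delta_k+\delta_{r-k}-\delta_r}<0.78$.

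For (b), note that $\sqrt k\le sp\le k$. Put $z=s|x-p|=a|y-p|$ and
$\sigma^2=(2s+4a)p(1-p)$. By Taylor's theorem and the concavity of $h$,
\[
 sh(x)+ah(y)\le rh(p)-\frac{z^2}{2(sp+z)} .
\]
If $z>(sp)^{2/3}$, the expression in \eqref{eq:first} is therefore at most
$\exp(rh(p)-k^{1/6}/4)$, which is $o(e^{rh(p)}/\sigma)$. Otherwise, put
$A=2sx(1-x)$ and $B=ay(1-y)$. Then $A\ge sp-2z\to\infty$ and
$A+4B=\sigma^2+O(z)\sim\sigma^2$. By Fourier inversion,
\[
 P(x,y)\le\frac1{2\pi}\int_{-\pi}^{\pi}
 e^{-A(1-\cos\theta)-B(1-\cos2\theta)}\,d\theta .
\]
The range $|\theta|\le\pi/2$ contributes $(1+o(1))(2\pi\sigma^2)^{-1/2}$, by
dominated convergence after rescaling $\theta$ by $\sqrt{A+4B}$. The remaining
range contributes $O\bigl(e^{-A}(1+B)^{-1/2}\bigr)=o(1/\sigma)$. Now (b)
follows from \eqref{eq:stirling} with $\alpha=a/r$.
\end{proof}

Let $\beta(r,k)$ be the infimum of $N(G,2k)^{1/n}$ over all $2r$-regular
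multigraphs $G$. Define $\beta_{\rm loopless}(r,k)$ and
$\beta_{\rm simple}(r,k)$ in the same way for loopless multigraphs and for
simple graphs. All three are unchanged when $k$ is replaced by $r-k$.

\begin{cor}\label{cor:summary}
For $1\le k\le r/2$,
\[
 \frac12\binom rk\le\beta(r,k)\le\beta_{\rm loopless}(r,k)
 \le\beta_{\rm simple}(r,k)<0.78\binom rk ,
\]
and $\beta(2k,k)=\frac12\binom{2k}k$. As $k\to\infty$, uniformly for $r\ge2k$,
\[
 \beta(r,k)\sim\frac12\binom rk,\qquad
 \beta_{\rm loopless}(r,k)\sim\beta_{\rm simple}(r,k)
 \sim\frac1{\sqrt2}\binom rk .
\]
\end{cor}

\begin{proof}
The lower bounds are Theorem~\ref{thm:petersen} and the case $\alpha=0$ of
Theorem~\ref{thm:large}. The upper bounds follow from the equality case of
Corollary~\ref{cor:half}, and from Theorem~\ref{thm:upper} with $a=0$ and with
$a=r-\lceil r/\sqrt k\,\rceil$.
\end{proof}

\end{document}
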